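\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\overline{x}}

\title{A Short Route to the Limits of Limited Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizzotto, Hinnosaar and Vigier determine which outcomes can arise when a leader commits to a set of actions drawn from a given menu. I give short, self-contained proofs of all three of their characterization theorems. For menus of intervals, a single supremum produces the actions whose existence the first two theorems assert. For arbitrary menus, a single minimization produces the leader's lowest payoff. The latter argument also removes the assumption of a unique and interior Cournot outcome.
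\end{abstract}

\section{Introduction}

A player who moves early can often narrow her later choice without settling it. \citet{BHV}, henceforth BHV, model this by letting a leader pick a set of actions from a menu before she plays a simultaneous-move game with a follower. Their three theorems describe the outcomes generated by interval partitions, by interval covers, and by arbitrary covers of the leader's action space. The first implies their headline bound: an interval partition never leaves the leader with less than her lowest Cournot payoff.

A duopoly shows where the difficulty lies. Let costs be zero, let the price be $1-q_1-q_2$, and split the leader's quantities into intervals. After choosing an interval below $1/3$, she ends up at its top and would like to produce more. After choosing one above $1/3$, she ends up at its bottom and would like to produce less. The interval containing $1/3$ delivers the Cournot outcome, so she can secure the Cournot payoff. With several Cournot outcomes this reasoning breaks down, because the interval containing a Cournot action may have other equilibria. BHV therefore pass recursively from one Cournot action to another. They show first that the recursion cannot stop, and then, using a payoff gap and uniform continuity, that it must.

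I avoid the recursion by starting from the actions that are played. Among the leader's equilibrium actions in the various subgames, take those she would not like to reduce, and form their supremum. By continuity, the supremum is worth no more to her than her equilibrium payoff. Inspecting one interval of the partition shows that it is a Cournot action. This proves the hard direction of the first theorem, for finite and infinite partitions alike. The same argument, stopped one step earlier, proves the hard direction of the second.

The third theorem expresses the leader's lowest payoff as the minimum of a composite function $U\circ\gamma$. Here $U$ is her payoff when the follower best-responds, and $\gamma$ marks how far her profitable deviations extend. BHV's proof uses five auxiliary lemmas, treats a degenerate case separately, and calls on their first theorem and on a reduction to partitions. I minimize $\gamma$ itself, after which each direction comes down to one chain of inequalities. The resulting proof also applies when Cournot outcomes are multiple or lie on the boundary.

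This paper draws on two bodies of work. One concerns commitment to sets of actions. The model and Theorems~\ref{t1}--\ref{t3} are due to BHV, whose proofs are the only earlier ones I know of. The constructions for the \emph{if} parts are theirs, with a small change in the third. Lemma~\ref{l1} is a form of their Lemma~2, which they trace to \citet{BHR07,BHR09}. My proof of Theorem~\ref{t3} retains, and reproves, the observations behind their Lemmas~C.4 and~C.5. Limited commitment by both firms in a duopoly is studied by \citet{BH}.

The other concerns order and fixed points. Locating a fixed point as the supremum of the points that a map moves upward is classical; the device appears in the usual proof of the intermediate value theorem and in \citet{Tarski}. What I add is to take the supremum over equilibrium actions only, so that the fixed point inherits their payoff bound. The monotonicity of best responses used for Theorem~\ref{t3} is standard \citep{Topkis}.

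\section{The Model}

\subsection{Setup}

The leader's actions lie in $\X=[\lo,\hi]$ and the follower's in a compact interval $\Y$. Their payoffs $u(x,y)$ and $v(y,x)$ are continuous, and each is strictly quasi-concave in its first argument. A \emph{commitment structure} $K$ is a family of non-empty subsets of $\X$ whose union is $\X$. In the game $G(K)$, the leader first commits publicly to some $I\in K$; the players then pick $x\in I$ and $y\in\Y$ simultaneously. Equilibrium means subgame perfect equilibrium in pure strategies.

\subsection{Definitions and Notation}

An action is \emph{plausible} if, for some $K$, the leader takes it on the path of an equilibrium of $G(K)$. It is \emph{I-plausible} if $K$ can be chosen to consist of intervals, and \emph{simply plausible} if $K$ can be chosen to be \emph{simple}, that is, a partition of $\X$ into intervals. Singletons count as intervals.

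The best responses $R_L$ and $R_F$ of the leader and the follower are unique, and hence continuous by the maximum theorem. So the functions
\[
U(x):=u\big(x,R_F(x)\big),\qquad \phi(x):=R_L\big(R_F(x)\big),\qquad
\eta(z,x):=u\big(z,R_F(x)\big)-U(x)
\]
are continuous. When the follower expects $x$, the leader gains $\eta(z,x)$ by switching to $z$, and her favorite action is $\phi(x)$. A \emph{Cournot action} is a fixed point $c$ of $\phi$; the corresponding Cournot outcome is $(c,R_F(c))$.

\section{Preliminaries}

In an equilibrium, write $\beta(I)$ for the leader's action after she commits to $I$, and call the elements of $\beta(K)$ \emph{continuation actions}. After $I$ the follower plays $R_F(\beta(I))$ and the leader earns $U(\beta(I))$. Thus $x^*$ is taken on the path of an equilibrium of $G(K)$ exactly when there is a map $\beta:K\to\X$ with $x^*\in\beta(K)$ such that, for every $I\in K$,
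\begin{enumerate}
\item[(a)] $\beta(I)\in I$, and $\eta(z,\beta(I))\le 0$ for all $z\in I$;
\item[(b)] $U(\beta(I))\le U(x^*)$.
\end{enumerate}
Indeed, (a) says that the leader behaves optimally within each set, and (b) that a set leading to $x^*$ is an optimal commitment. In this case $(K,\beta)$ is said to \emph{implement} $x^*$.\footnote{I specify pairs $(K,\beta)$ by listing sets and their actions. If two listed sets coincide, keep the action listed first.}

By strict quasi-concavity, $\eta(\cdot,b)$ increases strictly up to $\phi(b)$ and decreases strictly afterwards; it vanishes at $b$. On an interval, condition (a) therefore amounts to having no room to move toward $\phi(b)$.

\begin{lemma}\label{l1}
Let $I\subseteq\X$ be an interval and let $b\in I$. Then $\eta(z,b)\le0$ for all $z\in I$ if and only if
\begin{equation}\label{sign}
\big(\phi(b)-b\big)(z-b)\le 0\qquad\text{for all } z\in I.
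\end{equation}
\end{lemma}

\begin{proof}
If the product is non-positive, then $b$ equals $\phi(b)$ or lies weakly between $z$ and $\phi(b)$, so $\eta(z,b)\le0$. If it is positive, then whichever of $z$ and $\phi(b)$ is nearer to $b$ belongs to $I$ and is a strictly profitable deviation.
\end{proof}

Finally, to \emph{reflect} the game is to relabel each action of both players by its negative. Reflection reverses the order of actions while preserving equilibria, intervals and partitions. Conditions \eqref{c1} and \eqref{c2} below are invariant under it, with $x'$ and $x''$ trading roles in \eqref{c2}. In proving Theorems~\ref{t1} and~\ref{t2}, I therefore assume that $\phi(x^*)\ge x^*$.

\section{Simple Commitment Structures}\label{s:simple}

This section treats BHV's first theorem. Proofs not given in the text are in Appendix~\ref{a1}.

\begin{theorem}[BHV]\label{t1}
An action $x^*$ is simply plausible if and only if some Cournot action $c$ satisfies
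\begin{equation}\label{c1}
U(c)\le U(x^*)\qquad\text{and}\qquad\big(\phi(x^*)-x^*\big)(c-x^*)\ge0.
\end{equation}
\end{theorem}

In particular, a simple commitment structure gives the leader at least her lowest Cournot payoff. It clearly gives her at most the Stackelberg payoff $\max U$.

For the \emph{if} part, use $K=\{\X\}$ when $x^*$ is itself a Cournot action. Otherwise $\phi(x^*)>x^*$, so $c>x^*$. Assign $x^*$ to $[\lo,x^*]$ and $c$ to $(x^*,\hi]$. Lemma~\ref{l1} gives (a), and \eqref{c1} gives (b).

For the \emph{only if} part, the next lemma names the action $c$.

\begin{lemma}\label{l2}
Let $(K,\beta)$ implement $x^*$, where $K$ consists of intervals and $\phi(x^*)\ge x^*$. Put
\[
c:=\sup\big\{b\in\beta(K):\ \phi(b)\ge b\big\}.
\]
Then $c\ge x^*$, $\phi(c)\ge c$ and $U(c)\le U(x^*)$. If $\phi(c)>c$, then some $I\in K$ contains $c$ and satisfies $\phi(\beta(I))\le\beta(I)<c$.
\end{lemma}

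The idea is to look at an interval containing a point slightly above $c$. If the leader wants to move up at $c$, the continuation action of that interval can lie neither at $c$ nor above it. The interval must then reach below $c$, and so contain the continuation action of another interval. A partition does not allow this, which forces $\phi(c)=c$.

\section{Beyond Simple Commitment Structures}

I now allow the sets in $K$ first to overlap, and then to be arbitrary.

\subsection{Interval Covers}\label{s:cover}

\begin{theorem}[BHV]\label{t2}
An action $x^*$ is I-plausible if and only if there are actions $x'$ and $x''$ with
\begin{equation}\label{c2}
\max\{U(x'),U(x'')\}\le U(x^*)\qquad\text{and}\qquad\phi(x')\le x'\le x''\le\phi(x'').
\end{equation}
Consequently, if $x^*$ is I-plausible, so is every $x$ with $U(x)\ge U(x^*)$.
\end{theorem}

For the \emph{if} part, assign $x^*$, $x''$ and $x'$ to $\{x^*\}$, $[\lo,x'']$ and $[x',\hi]$, respectively. These intervals cover $\X$; Lemma~\ref{l1} and \eqref{c2} give (a) and (b). For the \emph{only if} part, Lemma~\ref{l2} has already supplied both actions, as Appendix~\ref{a2} records.

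\subsection{Arbitrary Covers}\label{s:general}

BHV's third theorem assumes the following.
\begin{enumerate}\setlength{\itemindent}{1.5em}
\item[(RC1)] There is exactly one Cournot outcome $(x^C,y^C)$, and it is interior.
\item[(RC2)] In their second arguments, $u$ and $v$ are both strictly increasing (written $u_2>0$) or both strictly decreasing ($u_2<0$).
\item[(RC3)] The payoffs are both strictly supermodular (written $u_{12}>0$) or both strictly submodular ($u_{12}<0$).\footnote{That is, the gain from any given increase in one's own action is strictly increasing (respectively, decreasing) in the other player's action. The symbols $u_2$ and $u_{12}$ only record signs; differentiability is not assumed.}
\end{enumerate}

For each action $b$, the set $\{z:\eta(z,b)\ge0\}$ is a compact interval with $b$ as one endpoint. Let $\gamma(b)$ be the other endpoint, so that $\gamma(b)=b$ at a Cournot action. Define
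\[
\mathcal S:=\begin{cases}
\{a:\ a\le\gamma(a)\le x^C\}&\text{if } u_2u_{12}>0,\\
\{a:\ x^C\le\gamma(a)\le a\}&\text{if } u_2u_{12}<0.
\end{cases}
\]

\begin{theorem}[BHV]\label{t3}
Under (RC1)--(RC3), the function $U\circ\gamma$ attains a minimum $\underline U$ on $\mathcal S$, and an action $x^*$ is plausible if and only if $U(x^*)\ge\underline U$.
\end{theorem}

Reflection changes the sign of $u_2$, keeps that of $u_{12}$, and exchanges the two formulas for $\mathcal S$. So assume $u_2u_{12}>0$. The response $R_F$ is non-decreasing if $u_{12}>0$ and non-increasing if $u_{12}<0$.\footnote{Suppose $x<x'$ and $R_F(x')<R_F(x)$. The follower's gain from raising his action from $R_F(x')$ to $R_F(x)$ is then non-negative at $x$ and non-positive at $x'$, which strict supermodularity forbids. The submodular case is symmetric.} Either way,
\begin{equation}\label{M}
u\big(z,R_F(b)\big)\ \text{is non-decreasing in $b$, for every } z\in\X. \tag{M}
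\end{equation}
Next, $\phi(\lo)\ge\lo$ and $\phi$ has no fixed point below $x^C$. By the intermediate value theorem, $\phi(b)\ge b$ for all $b\le x^C$. For these $b$, therefore, $\gamma(b)\ge b$, and strict quasi-concavity gives
\begin{equation}\label{gam}
\eta(z,b)>0\ \text{ if } b<z<\gamma(b),\qquad\quad \eta(z,b)<0\ \text{ if } z>\gamma(b).
\end{equation}

For the \emph{if} part, take any $a\in\mathcal S$ and any $x^*$ with $U(x^*)\ge U(\gamma(a))$. Assign the actions $x^*$, $\gamma(a)$ and $a$, respectively, to the sets
\[
\{x^*\},\qquad[\lo,\gamma(a)],\qquad\{a\}\cup(\gamma(a),\hi].
\]
These sets cover $\X$. Condition (a) is trivial for the first. It holds for the second by Lemma~\ref{l1}, since $\gamma(a)\le x^C$, and for the third by \eqref{gam}. Condition (b) holds because the definition of $\gamma$ and \eqref{M} give
\[
U(a)\le u\big(\gamma(a),R_F(a)\big)\le U\big(\gamma(a)\big)\le U(x^*).
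\]
So $x^*$ is plausible.

The \emph{only if} part is proved in Appendix~\ref{a3}. It turns on the least value $g$ of $\gamma$ on $[\lo,x^C]$. An action $z<g$ is a profitable deviation from every smaller action. A set containing $z$ thus has a continuation action of at least $z$, and by \eqref{M} it pays the leader at least $U(z)$. Letting $z$ approach $g$ shows that she earns at least $U(g)$.

Both parts use only \eqref{M} and the fact that no Cournot action lies below $x^C$. The same proof therefore establishes more.

\begin{proposition}\label{p1}
Assume \eqref{M} in place of (RC1)--(RC3), and let $x^C$ be the smallest Cournot action.\footnote{It exists because the fixed points of the continuous map $\phi:\X\to\X$ form a non-empty compact set.} Then $\gamma$ attains a minimum $g$ on $[\lo,x^C]$, and an action $x^*$ is plausible if and only if $U(x^*)\ge U(g)$.
\end{proposition}

\section{Application}

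BHV's running example is a duopoly with returns to scale $r<2$. Writing $k:=2-r$, it has $\X=\Y=[0,2/k]$, $u(x,y)=x(1-y)-kx^2/2$ and $v(y,x)=u(y,x)$. Since (RC1) fails for large $r$, they use different theorems for $r<1$ and $r>1$. Proposition~\ref{p1} covers every $r$: the response $R_F(x)=\max\{0,(1-x)/k\}$ is non-increasing and $u$ is non-increasing in $y$, so \eqref{M} holds.

If $r\ge1$, then $\phi(0)=0$ and $g=0$. The plausible quantities are those at which $U$ is non-negative. If $r<1$, then $x^C=1/(k+1)$, and on $[0,x^C]$ one has $\phi(b)=(k-1+b)/k^2$. As $u$ is quadratic, $\gamma(b)=2\phi(b)-b$ there. This affine function is smallest at an endpoint, so
\[
g=\min\left\{\frac{2(1-r)}{(2-r)^2},\ \frac1{3-r}\right\}.
\]
For $r=4/5$ this gives $g=5/18$, the value BHV obtain.

\section{Conclusion}

Each of BHV's characterizations can be read off one extreme action. With intervals, it is the supremum of the continuation actions that the leader would not like to reduce. With arbitrary sets, it is the lowest point at which her profitable upward deviations run out. Once these actions are identified, the proofs need only continuity and the leader's incentive constraints.

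\appendix

\section{Appendix of Section \ref{s:simple}}\label{a1}

\begin{proof}[Proof of Lemma \ref{l2}]
The set defining $c$ contains $x^*$, so $c\ge x^*$. Its elements satisfy $\phi(b)\ge b$ and $U(b)\le U(x^*)$, and by continuity so does $c$.

Suppose $\phi(c)>c$. Then $c<\hi$, and there is an action $z>c$ such that $\phi(x)>x$ throughout $[c,z]$. Choose $I\in K$ containing $z$ and put $b:=\beta(I)$. By Lemma~\ref{l1},
\[
\big(\phi(b)-b\big)(z-b)\le0.
\]
If $c\le b<z$, both factors are positive, which is impossible. If $b\ge z$, then $\phi(b)\ge b$, by the display when $b>z$ and by the choice of $z$ when $b=z$; as $b>c$, this contradicts the definition of $c$. Hence $b<c$. The display now gives $\phi(b)\le b$, and $c\in[b,z]\subseteq I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Only necessity remains. Let $(K,\beta)$ implement $x^*$ with $K$ simple, and take $c$ from Lemma~\ref{l2}. Then \eqref{c1} holds, and it suffices to rule out $\phi(c)>c$. In that case some $I\in K$ contains $[\beta(I),c]$, with $\beta(I)<c$. Since $c$ is a supremum of continuation actions, some $J\in K$ has $\beta(I)<\beta(J)\le c$. So $J\ne I$ and $\beta(J)\in I\cap J$, although $K$ is a partition.
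\end{proof}

\section{Appendix of Subsection \ref{s:cover}}\label{a2}

\begin{proof}[Proof of Theorem \ref{t2}]
Only necessity remains. Let $(K,\beta)$ implement $x^*$ with $K$ consisting of intervals, and apply Lemma~\ref{l2}. If $\phi(c)=c$, take $x'=x''=c$. Otherwise take $x'=\beta(I)$ and $x''=c$. The lemma and (b) give \eqref{c2}.
\end{proof}

\section{Appendix of Subsection \ref{s:general}}\label{a3}

\begin{proof}[Proof of Theorem \ref{t3} and Proposition \ref{p1}]
Let $g$ be the infimum of $\gamma$ on $[\lo,x^C]$, so that $g\le\gamma(x^C)=x^C$. To see that it is attained, choose $a_n\to a$ in $[\lo,x^C]$ with $\gamma(a_n)\to g$. As $a_n\le\gamma(a_n)$, the limit satisfies $a\le g$. If there were a $z$ with $g<z<\gamma(a)$, then \eqref{gam} would give $\eta(z,a)>0$ but $\eta(z,a_n)<0$ for large $n$, against continuity. Hence $\gamma(a)=g$ and $a\in\mathcal S$. By the construction in the text, every $x^*$ with $U(x^*)\ge U(g)$ is plausible.

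Conversely, let $(K,\beta)$ implement $x^*$. Take $z\in\{\lo\}\cup[\lo,g)$, choose $I\in K$ containing $z$, and put $b:=\beta(I)$. If $b<z$, then $b<z<g\le\gamma(b)$, so \eqref{gam} gives $\eta(z,b)>0$, against (a). Hence $b\ge z$, and \eqref{M}, (a) and (b) yield in turn
\[
U(z)\le u\big(z,R_F(b)\big)\le U(b)\le U(x^*).
\]
By continuity, $U(g)\le U(x^*)$.

Finally, the construction in the text makes $\gamma(a')$ plausible for every $a'\in\mathcal S$, so $U(\gamma(a'))\ge U(g)=U(\gamma(a))$. Thus the minimum $\underline U$ exists and equals $U(g)$.
\end{proof}

\end{document}
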